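\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Machine Learning of the Synchronization Transition with Bounds Uniform in Time and Population Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A feedforward neural network trained on a few Stuart-Landau oscillators has been found numerically to imitate the synchronization transition of a large population. We prove that 45 random neurons, trained on two oscillators at two coupling strengths, do so as the time step decreases. An upper bound on the time-averaged order parameter holds for all initial states in the unit disc and for unlimited times. Partially locked states give a lower bound over long finite times. At weak coupling, both bounds converge to Kuramoto's curve.
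\end{abstract}

Neural networks in which only the output layer is trained, such as the echo state network~\cite{Jaeger} and the extreme learning machine~\cite{Huang}, are inexpensive models of time series. With a control parameter as an additional input, they can predict bifurcations that are absent from the training data~\cite{Fan21,Tadokoro}. Sakaguchi trained a feedforward network of 575 neurons on three Stuart-Landau oscillators at three coupling strengths, and observed that 1000 copies of it undergo a synchronization transition~\cite{Sakaguchi}. Recently, Fan et al.\ predicted transitions on complex networks from the data of isolated oscillators and a coupled pair~\cite{Fan26}. The evidence in these two studies is numerical. Chen and Inubushi proved bounds on the readout and one-step errors of extrapolating reservoirs~\cite{Chen}. A one-step bound does not by itself control the transition, because the usual error estimate grows exponentially in time and the incoherent state is only neutrally stable. Long times are a difficulty for finite populations even without learning~\cite{Strogatz}. Dietert's global stability theorem~\cite{Dietert} concerns infinitely many phase oscillators, with neither amplitudes nor model errors.

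In this note, we prove that learning errors cannot accumulate into false synchronization, however long the network runs. For the frequency distribution of Ref.~\cite{Sakaguchi}, the trained network is incoherent in time average at every coupling $0<K\le0.065$, and it has long-lived synchronized states for $0.079\le K\le 0.5$. As the distribution narrows, the relative width of the gap tends to zero and the whole transition curve is determined.

The population consists of $M\ge2$ oscillators obeying $dW_j/dt=F(W_j,Z,\omega_j,K)$, where
\begin{equation}
F(W,Z,\omega,K)=(1+i\omega-|W|^2)W+K(Z-W),\qquad Z=\frac1M\sum_{j=1}^MW_j.\label{model}
\end{equation}
(We read the factor $1+\omega_i$ printed in Ref.~\cite{Sakaguchi} as $1+i\omega_i$.) The frequencies are drawn independently from the Gaussian $g(\omega)\propto e^{-\omega^2/2\sigma^2}$, restricted to $[-1,1]$ and normalized there. Outside this interval, $g$ denotes the same formula. We write $b=1-K$ and $a=\sqrt b$, and measure synchronization by
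\[
S_T=\Big(\frac1T\int_0^T|Z(t)|^2dt\Big)^{1/2}.
\]

The network has the six inputs $x=(\re W,\im W,\re Z,\im Z,\omega,K)$ and predicts $W$ a time $\tau$ later. Its output is $f(x)=\sum_{k=1}^ND_ky_k(x)$, with complex $D_k$ and
\begin{equation}
y_k(x)=\tanh\Big(\tau\sum_{l=1}^4C_{k,l}x_l+\tau^2\sum_{l=5}^6C_{k,l}x_l-d_k\Big).
\end{equation}
The $C_{k,l}$ and $d_k$ are independent and uniform on $[-1,1]$ and $[-1/2,1/2]$, respectively. This is the network of Ref.~\cite{Sakaguchi}, except for the gains $\tau$ and $\tau^2$. The training inputs $x^{(1)},x^{(2)},\dots$ form a fixed finite set of states of oscillators in true populations, and the targets $W^{(n)}$ are their states a time $\tau$ later. Ridge regression chooses $D$ to minimize
\begin{equation}
\sum_n|f(x^{(n)})-W^{(n)}|^2+\beta|D|^2.\label{ridge}
\end{equation}
After training, $M$ copies are iterated as $W_j(t+\tau)=f(W_j(t),Z(t),\omega_j,K)$, and the orbit is interpolated linearly between the steps.

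We call a continuous, piecewise smooth path a \emph{$\delta$-trajectory} if, for all $j$, $|W_j(0)|\le1$ and
\begin{equation}
\frac{dW_j}{dt}=F(W_j,Z,\omega_j,K)+\xi_j(t),\qquad|\xi_j(t)|\le\delta.\label{pseudo}
\end{equation}
The errors $\xi_j$ may be correlated in any way and may break the rotational symmetry. For $0\le K\le1$, the largest amplitude $\rho$ obeys $\dot\rho\le(1-\rho^2)\rho+\delta$. Hence $|W_j(t)|\le1+\delta$ at all times.

First, we show that the trained network generates $\delta$-trajectories. Networks with small weights are known to behave as polynomial models~\cite{Driscoll,Pushkin}, and we use a weighted version of this idea. Assign weight 1 to $x_1,\dots,x_4$ and weight 2 to $\omega$ and $K$. Let $\mathcal P$ be the space of polynomials of weighted degree at most 3. Its elements are $q_0+\omega q_1+Kq_2$, where $q_0$ is cubic and $q_1,q_2$ are affine in $x_1,\dots,x_4$. Thus $\dim\mathcal P=35+5+5=45$, and $F\in\mathcal P$.

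\begin{theorem}\label{learn}
Let $N\ge45$ and $\beta=\tau^8$. Suppose that no nonzero element of $\mathcal P$ vanishes at all the training inputs. For almost every choice of $C_{k,l}$ and $d_k$, there are $\tau_0,C_0>0$ with the following property. For $\tau<\tau_0$, every $M$, all $\omega_j\in[-1,1]$ and all $K\in[0,1]$, every orbit of the network with $|W_j(0)|\le1$ is a $\delta$-trajectory with $\delta=C_0\tau$.
\end{theorem}

\begin{proof}
Let $w(\alpha)$ be the weighted degree of the monomial $x^\alpha$. Uniformly on bounded sets,
\[
y_k(x)=\sum_{w(\alpha)\le3}\tau^{w(\alpha)}\Lambda_{\alpha k}x^\alpha+O(\tau^4),\qquad
\Lambda_{\alpha k}=\frac{C_k^\alpha}{\alpha!}\tanh^{(|\alpha|)}(-d_k).
\]
The 45 entries of a column of $\Lambda$ are linearly independent analytic functions of $(C_k,d_k)$. Therefore $\Lambda$ has rank 45 almost surely.

The coefficient of $x^\alpha$ in $p_\tau=W+\tau F$, divided by $\tau^{w(\alpha)}$, is $O(\tau^{-2})$. Consequently, some readout of norm $O(\tau^{-2})$ has output $p_\tau+O(\tau^2)$. The targets are also $p_\tau(x^{(n)})+O(\tau^2)$, so the minimum of Eq.~(\ref{ridge}) is $O(\tau^4)$. The minimizer thus has residuals $O(\tau^2)$ and norm $O(\tau^{-2})$. By the norm bound, $f=q+O(\tau^2)$ for some $q\in\mathcal P$. By the residual bound, $q-p_\tau=O(\tau^2)$ at the training inputs. Evaluation at these inputs is injective on $\mathcal P$, and so
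\[
f=W+\tau F+O(\tau^2)\qquad\text{for }|W|,|Z|\le2,\quad|\omega|\le1,\quad0\le K\le1.
\]
If all amplitudes are at most $3/2$ at the start of a step, then $Z$ and every $W_j$ change by $O(\tau)$ during that step, uniformly in $M$. Equation~(\ref{pseudo}) then holds on the step with $\delta=C_0\tau$. The bound $|W_j|\le1+\delta$ continues the induction.
\end{proof}

Two oscillators with different frequencies and two different couplings are enough. At each coupling, take 35 independent initial states from a distribution with a density, and observe one step. The map $(W_1,W_2)\mapsto(W_j,Z)$ is a linear isomorphism, so the 35 inputs of each oscillator determine a cubic almost surely. An element of $\mathcal P$ that vanishes on the data therefore vanishes identically at four pairs $(\omega,K)$ forming a rectangle. Being affine in $(\omega,K)$, it is zero. Neither number can be reduced without further knowledge of $F$: a single oscillator has $Z=W$, and a single coupling says nothing about the dependence on $K$.

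Next, we bound the order parameter of all $\delta$-trajectories from above. Define the strictly decreasing function
\[
J(m)=\int_{-1}^1g(ms)\sqrt{1-s^2}\,ds,\qquad J(0)=\frac\pi2g(0).
\]
Kuramoto's order parameter $r(K)$ for phase oscillators is zero if $KJ(0)\le1$, and otherwise solves $KJ(Kr)=1$~\cite{Kuramoto}. With $\mu=0.65$, put
\begin{gather}
K'=\frac{K}{[1-(\mu K)^{2/3}]^{3/2}},\qquad S_+=\frac{aK'}{K}\,r(K'),\\
K_-=\big[J(0)^{2/3}+\mu^{2/3}\big]^{-3/2}.
\end{gather}
The condition $K<K_-$ is equivalent to $K'J(0)<1$, and it implies $S_+=0$.

\begin{theorem}\label{upper}
Let $0<K\le0.08$ and $\varepsilon>0$. There is a constant $C=C(\sigma,K,\varepsilon)$ such that, with probability at least $1-C/M^2$ over the frequencies, every $\delta$-trajectory with $\delta\le0.01$ satisfies
\begin{equation}
S_T^2\le(S_++\varepsilon)^2+C\Big(\delta+\frac{\log M}{M}+\frac{\log T}{T}\Big)\qquad\text{for all }T\ge2.\label{main}
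\end{equation}
If $K<K_-$, the term $(S_++\varepsilon)^2$ can be omitted.
\end{theorem}

We compare each oscillator with a solution of a Riccati equation. The Riccati form of phase dynamics and the use of complex frequencies come from Refs.~\cite{Watanabe,Ott}. The first inequality in Eq.~(\ref{two}) below is a version of the trace formula for Dirac systems~\cite{Denisov}, and the second uses the Hermite-Biehler argument~\cite{Levin}. Amplitudes and learning errors destroy the Riccati form. We compensate for them with a time-dependent imaginary frequency shift that is quadratic in the mean field.

Let $h(t)$ be complex and $\eta(t)$ real, both continuous on $[0,T]$, with $|h|\le1$ and $\eta\ge\eta_0>0$. Solve backward in time
\begin{equation}
\dot n=(i\omega+\eta)n+\tfrac12(h-\bar hn^2),\qquad n(T)=0,
\end{equation}
and set
\[
u(\omega)=-\re\int_0^T\bar hn\,dt,\qquad c=\frac{1+|n|^2}{1-|n|^2},\qquad L=-\log(1-|n|^2).
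\]
For real $\omega$, differentiation gives $\dot L=\eta(c-1)+\re(\bar hn)$. This is positive when $c>1+1/\eta_0$. The backward solution therefore exists on $[0,T]$, with $|n|<1$ and $c\le1+1/\eta_0$. Integration gives
\begin{equation}
u(\omega)=L(0)+\int_0^T\eta(c-1)\,dt\ge0.\label{u}
\end{equation}

\begin{lemma}\label{path}
Suppose that $\dot\theta=\omega+\im(he^{-i\theta})+e_1$ on $[s,T]\subset[0,T]$, where $e_1(t)$ and $e_2(t)$ are real and $e_1^2+e_2^2\le\kappa^2\eta^2$. Then
\[
\int_s^T\big[\re(\bar he^{i\theta})+e_2\big]dt\le\sqrt{1+\kappa^2}\Big(u(\omega)+\int_0^T\eta\,dt\Big)+\log\Big(2+\frac2{\eta_0}\Big).
\]
\end{lemma}

\begin{proof}
Put $z=e^{i\theta}$ and $(z+n)/(z-n)=P+iQ$. Then $P=(1-|n|^2)/|z-n|^2$ and $1+P^2+Q^2=2cP$. In particular, $P\ge1/(2c)$, and the vector $(1,Q,P-c)$ has length $c$. From $\dot z=i(\omega+e_1)z+(h-\bar hz^2)/2$ we obtain
\[
\frac d{dt}\log|z-n|^2=-e_1Q+\eta(1-P)-\re(\bar hz)-\re(\bar hn).
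\]
Combining this with the formula for $\dot L$ and the Cauchy-Schwarz inequality yields
\[
\re(\bar hz)+e_2-\frac d{dt}\log P=e_2-e_1Q-\eta(P-c)\le\sqrt{1+\kappa^2}\,\eta c.
\]
Integrate over $[s,T]$, and use $P(T)=1$, the bound on $c$, and Eq.~(\ref{u}).
\end{proof}

\begin{lemma}\label{trace}
Let $m^2=T^{-1}\int_0^T|h|^2dt$ and $\gamma_m(\omega)=\sqrt{\max(m^2-\omega^2,0)}$. If $G\ge0$ is even, continuously differentiable and nonincreasing on $[0,\infty)$, then
\[
\int_{\mathbb R}Gu\,d\omega\le T\int_{\mathbb R}G\gamma_m\,d\omega.
\]
\end{lemma}

\begin{proof}
Replacing $\omega$ by $\omega-i\zeta$ replaces $\eta$ by $\eta+\zeta$. Hence $u(\omega-i\zeta)$ is bounded, nonnegative and harmonic for $\zeta>-\eta_0$. We claim that
\begin{equation}
U:=\int_{\mathbb R}u\,d\omega\le\frac\pi2Tm^2,\qquad \partial_\zeta u(\omega-i\zeta)\big|_{\zeta=0}\ge-T.\label{two}
\end{equation}
At the frequency $-i\zeta$ with $\zeta>0$, Eq.~(\ref{u}) gives $2\zeta\|n\|^2\le u\le\|h\|\,\|n\|$, with norms in $L^2(0,T)$. Thus $\zeta u(-i\zeta)\le Tm^2/2$. By Poisson's formula,
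\[
\zeta u(-i\zeta)=\frac1\pi\int_{\mathbb R}\frac{\zeta^2u(\omega)}{\zeta^2+\omega^2}\,d\omega.
\]
Letting $\zeta\to\infty$ proves the first claim.

For the second, write $n=A/B$, where
\[
\dot A=(i\omega+\eta)A+\tfrac12hB,\qquad\dot B=\tfrac12\bar hA,\qquad A(T)=0,\quad B(T)=1.
\]
The value $B_0(\omega)$ of $B$ at $t=0$ is entire in $\omega$, and $|B_0|=e^{u/2}\ge1$ for $\im\omega<\eta_0$. Gronwall's inequality for $|A|^2+|B|^2$ gives $|B_0(\omega+i\zeta)|\le\mathrm{const}\cdot e^{T\zeta}$ for real $\omega$ and $\zeta\ge0$. The function $e^{-i\omega T}\,\overline{B_0(\bar\omega)}/B_0(\omega)$ is therefore bounded and holomorphic in the lower half-plane. Its modulus is 1 on the real axis, and hence at most 1 below it. For small $\zeta>0$, this says that $u(\omega+i\zeta)-u(\omega-i\zeta)\le2T\zeta$, which proves the second claim.

Now apply Green's identity in the half-plane $\zeta>0$ to $u$ and
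\[
\Gamma_s=\re\sqrt{s^2+(\zeta+i\omega)^2}-\zeta,\qquad s>0.
\]
This function is harmonic, has boundary value $\gamma_s$, and its gradient has only inverse square-root singularities at $\omega=\pm s$. A semicircle of large radius $R$ contributes nothing in the limit, because $\Gamma_s=O(R^{-1})$, $\nabla\Gamma_s=O(R^{-2})$ and $\nabla u=O((1+\zeta)^{-1})$. Using Eq.~(\ref{two}), we find
\[
I(s):=\int_{|\omega|>s}\frac{|\omega|\,u(\omega)}{\sqrt{\omega^2-s^2}}\,d\omega=U+\int_{\mathbb R}\gamma_s\,\partial_\zeta u\,d\omega\ge U-\frac\pi2Ts^2.
\]
Write $U=\pi Tm_0^2/2$, so that $m_0\le m$. Then $I(s)\ge\frac\pi2T\max(m_0^2-s^2,0)$. Direct integration shows that replacing $u$ by $T\gamma_{m_0}$ leaves $U$ unchanged and turns this bound into an equality. Finally, Abel's inversion formula gives
\[
G(0)-G(\omega)=\int_0^{|\omega|}\frac{|\omega|\,\psi(s)\,ds}{\sqrt{\omega^2-s^2}},\qquad
\psi(s)=-\frac2\pi\int_0^{\pi/2}G'(s\sin\phi)\sin\phi\,d\phi\ge0.
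\]
Therefore
\[
\int Gu\,d\omega=G(0)U-\int_0^\infty\psi I\,ds\le T\int G\gamma_{m_0}d\omega\le T\int G\gamma_m\,d\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
We may assume that $M$ is large, since $S_T\le1.01$. Fix $\varepsilon_0>0$, to be chosen at the end, and let $\ell=C_1(\log M)/M$. For a suitable $C_1$, with probability at least $1-C/M^2$,
\begin{equation}
\frac{\#\{j:|\omega_j-\omega|\le\ell\}}{2\ell M}\le g(\omega)+\varepsilon_0\qquad\text{for all }\omega.\label{count}
\end{equation}
To see this, use intervals of length $(2+\varepsilon_1)\ell$ whose left ends lie on a grid of spacing $\varepsilon_1\ell$. Each window $[\omega-\ell,\omega+\ell]$ lies in one of them. For small $\varepsilon_1$ and large $M$, the expected count in that interval is at most $2\ell M(g(\omega)+\varepsilon_0/2)$. By Bernstein's inequality, an excess of $\varepsilon_0\ell M$ has probability at most $M^{-3}$ when $C_1$ is large. Only $O(M)$ of the intervals meet $[-1,1]$, which proves Eq.~(\ref{count}).

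Put $h=KZ/a$, so that $|h|\le1$, $m=KS_T/a$, and
\begin{equation}
\frac{Tm^2}{K}=\frac1M\sum_j\frac1a\int_0^T\re(\bar hW_j)\,dt.\label{power}
\end{equation}
Consider one oscillator $W_j=\rho e^{i\theta}$. It obeys
\begin{align*}
\dot\rho&=-\rho(\rho+a)(\rho-a)+\re[(ah+\xi_j)e^{-i\theta}],\\
\dot\theta&=\omega_j+\rho^{-1}\im[(ah+\xi_j)e^{-i\theta}].
\end{align*}
Let $t_j$ be the first time at which $\rho\ge0.9$. Before $t_j$ we have $\rho<a$, and hence $a\re(\bar hW_j)\le\frac12\frac d{dt}|W_j|^2+\delta$. This initial period, together with a further period of length $\log T$, contributes at most $C(\delta T+\log T)$ to the $j$th term of Eq.~(\ref{power}). If these periods cover $[0,T]$, nothing more is needed for this oscillator.

After $t_j$, the amplitude stays at or above $0.9$, since at $\rho=0.9$
\[
\dot\rho\ge0.9(0.92-0.81)-0.08\times1.01-0.01>0.
\]
Thus $\rho-a$ relaxes at a rate of at least $\lambda=0.9(0.9+a)>1$. For $t\ge t_j+\log T$, it follows that
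\[
|\rho-a|\le av(t)+\delta+\frac1T,\qquad v(t)=\int_0^te^{-\lambda(t-t')}|h(t')|\,dt'.
\]
For any $\omega$ with $|\omega-\omega_j|\le\ell$, we have $\dot\theta=\omega+\im(he^{-i\theta})+e_1$ and $\re(\bar hW_j)/a=\re(\bar he^{i\theta})+e_2$, where
\begin{align*}
e_1&=-\frac{\rho-a}{\rho}\im(he^{-i\theta})+\frac{\im(\xi_je^{-i\theta})}{\rho}+\omega_j-\omega,\\
e_2&=\frac{\rho-a}{a}\re(he^{-i\theta}).
\end{align*}
Set $\kappa=(\mu K')^{1/3}$ and define $\eta$ by
\[
\kappa\eta=\frac{a}{0.9}|h|v+3\Big(\delta+\ell+\frac1T\Big).
\]
Then $e_1^2+e_2^2\le\kappa^2\eta^2$, and $\eta$ is the same for all oscillators. Young's inequality gives $\int_0^T|h|v\,dt\le Tm^2/\lambda$, and $a/(0.9\lambda)\le1/(0.81\times1.9)<\mu$. Hence
\[
\kappa\int_0^T\eta\,dt\le\mu Tm^2+3(\delta+\ell)T+3.
\]

Apply Lemma~\ref{path} with $s=t_j+\log T$ and $\eta_0=3/(\kappa T)$. Average over $\omega\in[\omega_j-\ell,\omega_j+\ell]$ and then over $j$. By Eq.~(\ref{count}) and Lemma~\ref{trace} with $G=g+\varepsilon_0$, the average of $u$ is at most $Tm^2[J(m)+\pi\varepsilon_0/2]$. Equation~(\ref{power}) now gives
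\[
\frac{m^2}{K}\le\sqrt{1+\kappa^2}\,m^2\Big[J(m)+\frac{\pi\varepsilon_0}2+\frac\mu\kappa\Big]+C\Big(\delta+\ell+\frac{\log T}T\Big).
\]
Our choice of $\kappa$ makes $1/K=\sqrt{1+\kappa^2}\,(1/K'+\mu/\kappa)$. Therefore
\begin{equation}
\sqrt{1+\kappa^2}\,m^2\Big[\frac1{K'}-J(m)-\frac{\pi\varepsilon_0}2\Big]\le C\Big(\delta+\ell+\frac{\log T}T\Big).
\end{equation}
If $S_T\ge S_++\varepsilon$, then $m\ge K'r(K')+K\varepsilon/a$, and $1/K'-J(m)$ has a positive lower bound depending only on $\sigma$, $K$ and $\varepsilon$. If $K<K_-$, it has such a bound for every $m$. Choosing $\varepsilon_0$ small proves both statements.
\end{proof}

Finally, we construct synchronized states. Let
\[
\chi=J(0)+\chi_1,\qquad\chi_1=\int_{-1}^1\frac{b\,g(\omega)}{4b^2+\omega^2}\,d\omega.
\]
The equation $K\chi=1$ is the linear threshold of incoherence found by Matthews, Mirollo and Strogatz~\cite{Matthews}. We denote this threshold by $K_c$. Let $r_0(\hat K)$ be Kuramoto's order parameter for the standard Gaussian density at coupling $\hat K$.

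\begin{theorem}\label{lower}
For $0<K\le1/2$, there are a number $S_-\ge0$ and a probability measure $\nu$ on $[-1,1]\times\{|W|\le1\}$, with frequency marginal $g$, that have the following properties.

(i) If the pairs $(\omega_j,W_j(0))$ are drawn independently from $\nu$, then $\delta$-trajectories satisfy $\mathbb E|Z(t)-S_-|\le(\delta+M^{-1/2})e^t$.

(ii) If $K\chi>1$, then $S_->0$.

(iii) If $K=\hat K\sigma$ with $\hat K$ fixed, then $\liminf_{\sigma\to0}S_-\ge r_0(\hat K)$.
\end{theorem}

\begin{proof}
For a constant $H\in[0,K]$, the unit disc is forward invariant under
\begin{equation}
\dot V=(b+i\omega-|V|^2)V+H.\label{frozen}
\end{equation}
Let $\mathcal M(H)$ be the set of invariant probability measures for $(\omega,V)$, with $|V|\le1$, that have marginal $g$ and are symmetric under $(\omega,V)\mapsto(-\omega,\bar V)$. Time averaging shows that this convex set is nonempty, and its graph over $H$ is weakly compact. The mean of $V$ is real by symmetry. Let $S_-$ be the largest $S\in[0,1]$ for which some $\nu\in\mathcal M(KS)$ has mean $S$, and take this $\nu$. The value $S=0$ is always admissible.

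To prove (i), let $V_j$ solve Eq.~(\ref{frozen}) with $H=KS_-$ and $V_j(0)=W_j(0)$. By invariance and independence, $E(t)=|M^{-1}\sum_jV_j(t)-S_-|$ has expectation at most $M^{-1/2}$. The map $W\mapsto|W|^2W$ is monotone, so $\Delta=M^{-1}\sum_j|W_j-V_j|$ obeys
\[
\dot\Delta\le b\Delta+K(\Delta+E)+\delta\le\Delta+E+\delta.
\]
Since $\Delta(0)=0$ and $|Z-S_-|\le\Delta+E$, statement (i) follows.

Suppose that some measure in $\mathcal M(H_0)$ has mean at least $H_0/K$. We claim that $S_-\ge H_0/K$. Consider the values $H\in[H_0,K]$ that admit a mean at least $H/K$, and those that admit a mean at most $H/K$. These two sets are closed and cover the interval. The first contains $H_0$ and the second contains $K$. They therefore intersect, and a convex combination of two measures has mean exactly $H/K$. This proves the claim.

It remains to find such an $H_0=ah\le K$, where $h>0$ is a small constant. With $V=aRe^{i\theta}$, Eq.~(\ref{frozen}) becomes
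\[
\dot R=bR(1-R^2)+h\cos\theta,\qquad\dot\theta=\omega-\frac hR\sin\theta.
\]
The band $|R-1|\le2h$ is forward invariant. We divide the frequencies into three ranges. All constants implied by $O$ below are absolute.

For $|\omega|\le(1-\sqrt h)h$, the equation $bR(R^2-1)=\sqrt{h^2-\omega^2R^2}$ has a unique root in $[1,1+2h]$. It gives a fixed point with $\sin\theta=\omega R/h$ and $R\cos\theta=\sqrt{1-\omega^2/h^2}+O(\sqrt h)$. We start these oscillators at that point. Their contribution to the mean of $V/a$ is $hJ(h)+O(g(0)h^{3/2})$.

All other oscillators start at $V=a$. Those with $(1-\sqrt h)h<|\omega|<(1+\sqrt h)h$ contribute $O(g(0)h^{3/2})$.

For $|\omega|\ge(1+\sqrt h)h$, put $\Omega=\omega-h\sin\theta$. Then $|\Omega|\ge\sqrt h\,|\omega|/2$ and $\dot\theta=\Omega+O(h^2)$. It follows that
\begin{align*}
\frac d{dt}\log|\Omega|&=-h\cos\theta+O(h^{5/2}/|\omega|),\\
\frac d{dt}e^{2i\theta}&=2i\omega e^{2i\theta}+O(h),\\
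\frac d{dt}\big[(R-1)e^{i\theta}\big]&=(i\omega-2b)(R-1)e^{i\theta}+\frac h2(1+e^{2i\theta})+O(h^2).
\end{align*}
The left-hand sides have zero long-time average. Every limit point of the time average of $R\cos\theta$ is therefore $hb/(4b^2+\omega^2)+O(h^{3/2}/|\omega|)$.

The initial data are symmetric, so a weak limit of their time-averaged distributions belongs to $\mathcal M(H_0)$. Adding the three contributions and using Fatou's lemma, we see that its mean is at least $H_0/K$ whenever
\begin{equation}
K\big[J(h)+\chi_1-C_2\,g(0)\sqrt h\,\log(1/h)\big]\ge1,\label{cond}
\end{equation}
where $C_2$ is absolute. If $K\chi>1$, this holds for small $h$, which proves (ii). For (iii), take $h=Kr'$ with $0<r'<r_0(\hat K)$; there is nothing to prove if $r_0(\hat K)=0$. As $\sigma\to0$, $KJ(h)$ tends to a limit greater than 1, $Kg(0)$ stays bounded, and $h\to0$. Equation~(\ref{cond}) then holds and gives $S_-\ge ar'$. Let $r'$ increase to $r_0(\hat K)$.
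\end{proof}

The three theorems together describe the transition of the trained network.

\begin{corollary}
Train the network as in Theorem~\ref{learn}, and let $0<K\le0.08$. Let $S^*$ be the supremum of its $S_T$ over all initial states in the unit disc. As $\tau\to0$, $M\to\infty$ and $T\to\infty$ at arbitrary relative rates, $S^*\le S_++o(1)$ in probability. If also $(\tau+M^{-1/2})e^T\to0$, then $S^*\ge S_--o(1)$ in probability. Moreover, as $\sigma\to0$,
\[
S_\pm\to r_0(\hat K)\quad\text{for }K=\hat K\sigma,\qquad K_-/K_c=1-O(\sigma^{2/3}).
\]
\end{corollary}

\begin{proof}
The two bounds follow from Theorems~\ref{learn}--\ref{lower} and Markov's inequality, and they imply $S_-\le S_+$. Since $K'/K\to1$ and $a\to1$, we have $S_+\to r_0(\hat K)$. Theorem~\ref{lower}(iii) then gives the same limit for $S_-$. The last relation follows because $J(0)$ is of order $1/\sigma$, while $\mu$ and $\chi_1$ are bounded.
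\end{proof}

The same bounds hold for the original equations, which correspond to $\delta=0$. For the value $\sigma=0.05$ of Ref.~\cite{Sakaguchi}, the formulas give $J(0)=12.53\ldots$ and $K_-=0.0656\ldots$. Hence, for each $0<K\le0.065$, small $\tau$, and with high probability over the frequencies, every orbit of the network starting in the unit disc satisfies
\[
\limsup_{T\to\infty}S_T^2\le C\Big(\tau+\frac{\log M}M\Big).
\]
Jensen's inequality gives $\chi_1\ge b/(4b^2+\sigma^2)>0.249$, so $S_->0$ for $0.079\le K\le1/2$. The transition reported there, near $K=0.075$, lies between the two ranges.

In summary, a feedforward network trained on two oscillators at two coupling strengths provably reproduces the synchronization transition of large Stuart-Landau populations. Below $K_-$, its error adds only $O(\tau)$ to the bound on the mean square order parameter, uniformly in time and population size. At weak coupling, the largest order parameter that it sustains over long windows converges to Kuramoto's curve. Theorems~\ref{upper} and~\ref{lower} use only Eq.~(\ref{pseudo}), so they also apply to an echo state network with a uniformly small one-step error.

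Several questions remain open. At fixed $\sigma$, we have not closed the gap between $K_-$ and $K_c$. The lower bound concerns partially locked initial states and times that grow logarithmically with $1/\tau$ and $M$. The constant in Theorem~\ref{learn} depends on the hidden weights and the data, so the theorem does not certify the particular network with $\tau=0.2$ used in Ref.~\cite{Sakaguchi}. We have not treated the logistic map example of that paper.

\end{document}
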